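\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Main}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{Example}{Example}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Supp}{Supp}

\title{Good divisors on Mukai varieties\\ without subadjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Introduction}

Let $X$ be a complex Fano variety of dimension $n$ with log terminal
singularities. Its \textsf{index} is the largest rational number $i$ such that
$-K_X\equiv iH$ with $H$ ample and Cartier, and this $H$ is its
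\textsf{fundamental divisor}. When $n\geq3$ and the index is $n-2$, one calls
$X$ a \textsf{Mukai variety}. Mukai's classification of the smooth ones
\cite{Mu}, see also \cite{BKM}, proceeds by cutting $X$ with members of $|H|$,
so it depends on knowing their singularities.

We say that $X$ has \textsf{good divisors} if $|H|$ is not empty and its general
member is a normal variety which is log terminal, canonical, terminal or smooth
whenever $X$ is. We give a short proof of the following result.

\begin{Main}[Mella \cite{Me}]\label{main}
A Mukai variety $X$ with log terminal singularities has good divisors, unless it
is one of the following:
\begin{itemize}
\item[-] a singular terminal Gorenstein $3$-fold which is a complete
intersection of type $(2,6)$ in $\PP(1,1,1,1,2,3)$;
\item[-] a terminal non-Gorenstein $3$-fold whose canonical cover is a complete
intersection of type $(2,4)$ in $\PP(1,1,1,1,1,2)$.
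\end{itemize}
In these two cases the general member of $|H|$ is still canonical.
\end{Main}

The case of smooth $3$-folds is due to Shokurov \cite{Sh}. Reid \cite{Re1}
brought Kawamata's base point free technique to the problem, and Wilson
\cite{Wi}, Alexeev \cite{Al} and Prokhorov \cite{Pr} carried it to higher
dimension. The technique produces a subvariety $Z\subset\Bs|H|$ from which
sections of $H$ extend to $X$, and the difficulty is to show that
$H^0(Z,H)\neq0$. Mella does this with Kawamata's theory of minimal log canonical
centres \cite{Ka1} and his subadjunction formula in codimension two \cite{Ka2},
which rests on the moduli of pointed rational curves. Ambro \cite{Am} gave a
uniform and more general treatment of the log terminal statement. It uses
subadjunction in every codimension \cite{Ka3}, and hence the positivity of Hodge
bundles.

The proof below uses neither minimal centres nor a subadjunction theorem.
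Riemann--Roch on $Z$ needs only a bound for the degree of $K_Z$. Such a bound can
be checked on a curve section $C$ of $Z$, and there it follows from
Kawamata--Viehweg vanishing: if $\deg K_C$ were too large, we would get
$H^1(C,K_C)=0$. This works in any codimension, so a single application of the
base point free technique gives the following inequality.

\begin{Main}\label{threshold}
Let $X$ be a log terminal projective variety of dimension $n\geq3$, and let $H$
be an ample Cartier divisor with $-K_X\equiv(n-2)H$. Then $|H|\neq\emptyset$, and
every prime divisor $E$ over $X$ satisfies
\[ a(E)+1\geq(n-1)\,r(E), \]
where $a(E)$ is the discrepancy of $E$ and $r(E)$ is the order along $E$ of a
general member of $|H|$.
\end{Main}

The log terminal, canonical and smooth cases of Theorem \ref{main}, and the
terminal case for $n\geq4$, follow directly, with no induction on $n$. The two
exceptional $3$-folds come from one lemma on surfaces and one computation in a
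ring of length four. The results of Saint-Donat \cite{SD} and Cossec \cite{Co} on
projective models, which are used in \cite{Me}, are not needed.

Much of the argument is inherited. Bounds like Theorem \ref{threshold} are
obtained from subadjunction in \cite[Lemma 5.3]{Am}, so the contribution here is
the proof. The use of the resolution follows \cite{Re1}, and the Hilbert
polynomial count follows \cite{Al,Pr,Me,Am}. Deducing positivity of direct images
from vanishing is an idea of Koll\'ar \cite{Ko}, see \cite[6.3.E]{La}, and our
argument on $C$ is an elementary instance of it. Other sources are named where
they are used.

\section{Preliminary results}

Varieties are irreducible and projective over $\CC$, and the terminology is that
of \cite{KM}. A \textsf{fractional boundary} on a smooth variety is a
$\QQ$-divisor with simple normal crossing support and coefficients in $[0,1)$.

\begin{Theorem}[Kawamata--Viehweg; {\cite[1-2-3]{KMM}, \cite[4.3.7]{La}}]\label{KV}
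Let $f:V\to W$ be a surjective morphism of varieties, with $V$ smooth.
\begin{itemize}
\item[i)] Let $D\equiv K_V+\Delta+P$ be a divisor, where $\Delta$ is a fractional
boundary and $P$ is an $f$-nef and $f$-big $\QQ$-divisor. Then
$R^if_*\cO_V(D)=0$ for $i>0$. In particular, if $P$ is nef and big then
$H^i(V,D)=0$ for $i>0$.
\item[ii)] If $H$ is an ample Cartier divisor on $W$, then $H^i(V,-f^*H)=0$ for
$i<\dim W$.
\end{itemize}
\end{Theorem}

We also use Castelnuovo's theorem that a smooth surface with $\chi(\cO)<0$ is
birationally ruled \cite[X.4]{Be}. For the exceptional cases we need the
following standard facts on graded rings.

\begin{Proposition}[{\cite{GW}}]\label{ring}
Let $H$ be an ample Cartier divisor on a normal Gorenstein $n$-fold $X$ with
$K_X\sim aH$, and suppose that $H^i(X,tH)=0$ for $0<i<n$ and all $t$. Then
$R=\bigoplus_{t\geq0}H^0(X,tH)$ is Gorenstein. Sections of degrees
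$d_0,\dots,d_n>0$ with no common zero form a regular sequence in $R$. The
quotient $\bar R$ by them has length $d_0\cdots d_nH^n$, and multiplication gives
perfect pairings $\bar R_j\times\bar R_{d-j}\to\bar R_d\cong\CC$, where
$d=a+\sum d_i$.
\end{Proposition}

\begin{Definition}\label{setup}
Let $X$ be log terminal of dimension $n\geq2$, and let $H$ be an ample Cartier
divisor with $|H|\neq\emptyset$. Take a log resolution $\mu:Y\to X$ of $X$ and
$|H|$, put $L=\mu^*H$, and write
\[ K_Y=\mu^*K_X+A,\qquad |L|=|M|+F,\qquad A=\sum a_iE_i,\qquad F=\sum r_iE_i. \]
Here $|M|$ is free, $\sum E_i$ has simple normal crossings, and the exceptional
locus of $\mu$ is a union of some of the $E_i$. The \textsf{log canonical
threshold} of $|H|$ is
\[ c=\min\{(a_i+1)/r_i:\ r_i>0\}, \]
with $c=\infty$ if $|H|$ is free. It is positive and does not depend on $\mu$.
\end{Definition}

The next lemma is well known. We prove it with a Koszul complex, as for Skoda's
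theorem in \cite[9.6.C]{La}.

\begin{Lemma}\label{koszul}
If $|H|$ is not free, then $\dim\Bs|H|\leq n-c$. If $c>1$, then a general
$S\in|H|$ is a normal variety, and the corresponding $T\in|M|$ is a resolution of
$S$.
\end{Lemma}

\begin{proof}
We may assume $c>1$. Let $m<c$ be a positive integer. For $0\leq j\leq m$ the
divisor $N_j=\lceil A\rceil-jF$ is effective and $\mu$-exceptional, and
\[ N_j\equiv K_Y+(\lceil A\rceil-A)+jM-\mu^*(K_X+jH). \]
So $\mu_*\cO_Y(N_j)=\cO_X$ and the higher direct images vanish.

Take general $S_1,\dots,S_m\in|H|$, and let $V$ be the intersection of the
corresponding members of $|M|$. The terms of the Koszul resolution of
$\cO_V(N_m)$ are sums of copies of $\cO_Y(N_m-jM)\cong\cO_Y(N_{m-j}-jL)$. Hence
the resolution stays exact under $\mu_*$, which turns it into the Koszul complex
of $S_1,\dots,S_m$. Therefore
\[ \cO_{S_1\cap\dots\cap S_m}=\mu_*\cO_V(N_m). \]
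It follows that $\Bs|H|=\mu(V\cap\Supp F)$, which has dimension at most $n-m-1$.
The choice $m=\lceil c\rceil-1$ gives the first assertion. The choice $m=1$ gives
$\cO_S\subset\mu_*\cO_T\subset\mu_*\cO_T(N_1)=\cO_S$. Since $T$ is smooth, $S$ is
normal, and $S$ is connected because it is ample.
\end{proof}

\section{Proof of Theorem 1}

The plan is as follows. If Theorem \ref{threshold} fails, a small perturbation
singles out one divisor $E$ on $Y$ such that $Z=\mu(E)$ lies in $\Bs|H|$ and
$H^0(Z,H)=0$. We first isolate the properties of the map $E\to Z$, and show that
they force $H^0(Z,H)\neq0$. The same lemma, applied to $Y\to X$, shows that $|H|$
is not empty.

\begin{Definition}
Let $H$ be an ample Cartier divisor on a variety $Z$, and let $s\in\QQ$. A
\textsf{model of index $s$} for $(Z,H)$ is a surjective morphism $f:E\to Z$ from
a smooth variety, with an effective divisor $N$ on $E$, such that the natural map
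$\cO_Z\to f_*\cO_E(N)$ is an isomorphism and
\[ N\equiv K_E+\Delta+P+sf^*H \]
for a fractional boundary $\Delta$ and a nef and big $\QQ$-divisor $P$.
\end{Definition}

A variety with a model is normal, because
$\cO_Z\subset f_*\cO_E\subset f_*\cO_E(N)$.

\begin{Lemma}\label{key}
Suppose that $(Z,H)$ has a model of index $s$, and let $k=\dim Z$.
\begin{itemize}
\item[i)] If $G$ is Cartier and $G+sH$ is nef, then $H^i(Z,G)=0$ for $i>0$.
Moreover $H^i(Z,-tH)=0$ for $i<k$ and $t>0$.
\item[ii)] If $k\geq1$ and
\[ p(t)=\chi(Z,tH)=\frac{e}{k!}\,t^k+\frac{b}{2(k-1)!}\,t^{k-1}+\cdots, \]
then $b>se$.
\item[iii)] If $s\geq k-3$ and $s\geq-1$, then $H^0(Z,H)\neq0$.
\end{itemize}
\end{Lemma}

\begin{proof}
i) By Theorem \ref{KV}, $R^if_*\cO_E(N)=0$ for $i>0$. So for every Cartier
divisor $G$ the composite
\[ H^i(Z,G)\to H^i(E,f^*G)\to H^i(E,f^*G+N) \]
is an isomorphism. By the same theorem, the last group vanishes in the first case
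and the middle group vanishes in the second.

\smallskip
ii) If $k=1$, then $Z$ is a smooth curve and $b=-\deg K_Z$. Since
$H^1(Z,K_Z)\neq0$, part i) shows that $K_Z+sH$ is not nef. This says that $b>se$.

If $k\geq2$, take $mH$ very ample and $Z'\in|mH|$ general. By Bertini's theorem
$E'=f^*Z'$ is smooth and irreducible, $\Delta|_{E'}$ is a fractional boundary,
and $P|_{E'}$ is nef and big. From $R^1f_*\cO_E(N-E')=0$ we get
$f_*\cO_{E'}(N)=\cO_{Z'}$. By adjunction, $E'\to Z'$ is then a model of index
$s-m$. The Hilbert polynomial of $Z'$ is $p(t)-p(t-m)$, so $e'=me$ and
$b'=m(b-me)$. By induction $b'>(s-m)e'$, which is $b>se$.

\smallskip
iii) We may assume $k\geq1$. By i), $p(t)=h^0(Z,tH)$ for integers $t\geq-s$, and
in particular for $t=1$. The $(k-1)$-th backward difference of $p$ is
$et+\frac12(b-(k-1)e)$. Evaluating it at $t=1$ and using ii), we obtain
\begin{equation}\label{diff}
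\sum_{j=0}^{k-1}(-1)^j\binom{k-1}{j}p(1-j)=\frac{b-(k-3)e}{2}>0.
\end{equation}
For $k=1$ this is $p(1)>0$. For $k\geq3$, part i) gives $p(0)=1$, $p(t)=0$ for
$3-k\leq t<0$, and $(-1)^kp(2-k)=h^k(Z,(2-k)H)$. So \eqref{diff} reads
\[ p(1)>k-1+h^k(Z,(2-k)H). \]

For $k=2$ it reads $p(1)>\chi(\cO_Z)$. Suppose that $p(1)=0$. Then a resolution
of $Z$ has $\chi(\cO)\leq\chi(\cO_Z)<0$, so it is ruled over a curve $B$ of genus
at least $2$. The induced map $g:E\to B$ is a morphism, since $E$ is smooth and
$B$ is not rational. The vector bundle $\cF=g_*\cO_E(f^*H+N)$ is not zero,
because $H$ has sections on the rational curves of the ruling.

For $x,y\in B$, the divisor $f^*H+N+g^*(x-y)$ has no higher cohomology by Theorem
\ref{KV}, and its Euler characteristic is $p(1)=0$. So it has no cohomology at
all, and by the Leray spectral sequence neither has $\cF(x-y)$. Fix $x$. The
evaluation map from $H^0(B,\cF(x))$ to the fibre of $\cF(x)$ at $y$ is then
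bijective for every $y$, so $\cF(x)$ is trivial. But $H^1(B,\cF)=0$, whereas
$H^1(B,\cO_B(-x))\neq0$. This is a contradiction.
\end{proof}

Part ii) is what replaces subadjunction. For $k=2$, the reduction to ruled
surfaces is as in \cite[Proposition 4.1]{Am} and \cite[Theorem 3.1]{Ka4}.
Twisting by line bundles of degree zero is a familiar device in non-vanishing
problems, compare \cite{Xi}.

\begin{proof}[Proof of Theorem \ref{threshold}]
On any log resolution $\mu:Y\to X$, the divisor $\lceil A\rceil$ is effective and
exceptional, and
\[ \lceil A\rceil\equiv K_Y+(\lceil A\rceil-A)+L+(n-3)L. \]
So $(X,H)$ has a model of index $n-3$, and $|H|\neq\emptyset$ by Lemma \ref{key}.

In the notation of Definition \ref{setup}, we must show that $c\geq n-1$. Suppose
that $c<n-1$. By Kodaira's lemma we can choose $\mu$ and the $E_i$ so that
$L-\sum p_iE_i$ is ample for some rational numbers $p_i>0$. After moving them
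slightly, the ratios $p_i/r_i$ with $r_i>0$ are distinct. Among the indices with
$a_i+1=cr_i$, let $i=0$ be the one with the largest ratio. For a small rational
$\varepsilon>0$ put
\[ E=E_0,\qquad c'=c-\varepsilon p_0/r_0>0,\qquad s=n-2-c'-\varepsilon. \]
The number $a_i-c'r_i-\varepsilon p_i$ equals $-1$ for $i=0$ and is greater than
$-1$ for all other $i$. Hence
\[ A-c'F-\varepsilon\sum p_iE_i=N-E-\Delta, \]
where $N$ is an effective exceptional divisor, $\Delta$ is a fractional boundary,
and neither contains $E$. With the ample $\QQ$-divisor
$P=c'M+\varepsilon(L-\sum p_iE_i)$, this gives
\begin{equation}\label{adj}
N-E\equiv K_Y+\Delta+P+sL.
\end{equation}
Let $Z=\mu(E)$, and let $f:E\to Z$ be the induced map. Since $r_0>0$ we have
$Z\subset\Bs|H|$, so $\dim Z\leq n-c$ by Lemma \ref{koszul}. As
$s\geq n-2-c-\varepsilon$ and $c<n-1$, for small $\varepsilon$ we get
\[ s\geq\dim Z-3\qquad\text{and}\qquad s\geq-1. \]

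By \eqref{adj}, $H^1(Y,tL+N-E)=0$ for all $t\geq1$. Also
$H^0(Y,tL+N)=H^0(X,tH)$. So the composite
\[ H^0(X,tH)\longrightarrow H^0(Z,tH)\hookrightarrow H^0(E,tL+N) \]
is surjective for all $t\geq1$. For $t=1$ the first map is zero, and therefore
$H^0(Z,H)=0$. Taking $t\gg0$ gives $\cO_Z=f_*\cO_E(N)$. The restriction of
\eqref{adj} to $E$ now shows that $f$ is a model of index $s$, and Lemma
\ref{key} gives $H^0(Z,H)\neq0$, a contradiction.
\end{proof}

We can now read off the discrepancies of a general member.

\begin{Theorem}\label{sing}
Let $X$ be a log terminal Mukai variety and let $S\in|H|$ be general. Then $S$ is
a normal log terminal variety. If $X$ is canonical, so is $S$. If $X$ is terminal
and $n\geq4$, then $S$ is terminal.
\end{Theorem}

\begin{proof}
Since $c\geq n-1>1$, Lemma \ref{koszul} shows that $S$ is normal and that
$T\to S$ is a resolution. By adjunction
\[ K_T=\mu^*K_S+\sum(a_i-r_i)E_i|_T. \]
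The divisor $\sum E_i|_T$ has simple normal crossings, and each exceptional
divisor of $T\to S$ is a component of $E_i|_T$ for some $\mu$-exceptional $E_i$.
If $r_i=0$, its discrepancy is $a_i$. If $r_i>0$, its discrepancy is
$a_i-r_i\geq(n-2)r_i-1\geq n-3$.
\end{proof}

We turn to terminal $3$-folds. The following variants of the examples in
\cite{Me} show that both exceptions occur. In each of them $H^3=2$, so the index
is $1$, and $|H|$ has a base point at a singular point of $X$, so all its members
are singular.

\begin{Example}
Let $X\subset\PP(1,1,1,1,2,3)$ be given by $f_2=0$ and $z^2=y^3+f_4y+f_6$, where
$f_j$ is a general form of degree $j$ in $x_0,\dots,x_3$. Then $X$ avoids the
singular points of the ambient space and $-K_X=\cO_X(1)$. Its only singularity is
a node at the base point $x_0=\dots=x_3=0$.
\end{Example}

\begin{Example}
Let $X'\subset\PP(1,1,1,1,1,2)$ be given by $x_0^2+x_1^2+x_2^2+x_3^2=0$ and
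$y^2=f_4(x_0,\dots,x_4)$. Here $f_4$ is a general quartic invariant under the
involution $\tau$ that changes the signs of $x_3$, $x_4$ and $y$. The
singularities of $X'$ are two nodes at $x_0=\dots=x_3=0$. The involution
exchanges them and fixes exactly eight points, those with $x_3=x_4=y=0$. So
$X=X'/\tau$ has one node and eight points of type $\frac12(1,1,1)$. The bundle
$\cO(1)$ descends to a Cartier divisor $H\equiv-K_X$, and the basis $x_0,x_1,x_2$
of $H^0(X,H)$ vanishes at the node.
\end{Example}

To see that there are no other exceptions we need one fact about surfaces. For K3
surfaces it is due to Saint-Donat \cite{SD}, and the argument is the one in
\cite[Chapter 3]{Re2}.

\begin{Lemma}\label{surface}
Let $\Sigma$ be a smooth surface with $K_\Sigma\equiv0$ and $H^1(\cO_\Sigma)=0$.
Let $D$ be a nef and big divisor such that $h^0(D)\geq3$ and $|D|$ has fixed part
$\Gamma\neq0$. Then $\chi(\cO_\Sigma)=2$ and $|D|=|mG|+\Gamma$, where $G$ is a
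fibre and $\Gamma$ is a section of a fibration $\Sigma\to\PP^1$.
\end{Lemma}

\begin{proof}
Put $\chi=\chi(\cO_\Sigma)\geq1$, and let $D_0=D-\Gamma$ be the moving part. Every
nef and big divisor $Q$ has $h^0(Q)=\chi+Q^2/2$. If moreover $D_0\leq Q\leq D$,
then $Q=D$. Indeed $h^0(Q)=h^0(D)$ gives $(D+Q)(D-Q)=0$, hence
$D(D-Q)=Q(D-Q)=0$, and the Hodge index theorem applies.

So the nef divisor $D_0$ has $D_0^2=0$. Then $|D_0|$ is free and composed with a
pencil, which is rational as $H^1(\cO_\Sigma)=0$. Thus $D_0\sim mG$ with
$m=h^0(D)-1\geq2$. Since $\Gamma G=DG>0$, some component $\Gamma_0$ of $\Gamma$
has $\Gamma_0G>0$. As $\Gamma_0^2\geq-2$, the divisor $D_0+\Gamma_0$ is nef and
big, so $\Gamma=\Gamma_0$. Finally
\[ m+1=h^0(D)=m\,\Gamma G+\chi+\Gamma^2/2\geq m\,\Gamma G \]
forces $\Gamma G=1$. Hence $\Gamma$ is a section, $\Gamma^2=-2$ and $\chi=2$.
\end{proof}

\begin{Theorem}\label{three}
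Let $X$ be a terminal Mukai $3$-fold whose general $S\in|H|$ is singular. If $X$
is Gorenstein, it is a complete intersection of type $(2,6)$ in
$\PP(1,1,1,1,2,3)$. Otherwise its canonical cover is a complete intersection of
type $(2,4)$ in $\PP(1,1,1,1,1,2)$.
\end{Theorem}

\begin{proof}
Let $\ell$ be the least positive integer such that $\ell K_X$ is Cartier. Recall
that $(X,H)$ has a model of index $0$. By Lemma \ref{key} i), the numerically
trivial divisor $\ell(K_X+H)$ has $h^0=\chi(\cO_X)=1$, so it is linearly trivial.
The associated cyclic cover $\pi:X'\to X$ of degree $\ell$ is the canonical
cover. It is \'etale over the Gorenstein locus, $X'$ is terminal, and
$-K_{X'}\sim H':=\pi^*H$; see \cite[5.19--5.21]{KM}. By Lemma \ref{key} i), all
multiples of $H$ and of $H'$ have $H^1=H^2=0$.

By Theorem \ref{sing}, $S$ has Du Val singularities. So $X$ is Gorenstein along
$S$, and $S'=\pi^{-1}(S)$ is \'etale over $S$. Let $\Sigma'\to\Sigma$ be the
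induced \'etale cover of minimal resolutions, and let $D'$ and $D$ be the
pull-backs of $H$. By adjunction and the vanishing above, $\Sigma'$ is a K3
surface, $H^1(\cO_\Sigma)=0$, and all sections of $tD$ and $tD'$ come from $X$
and $X'$. Put $w=\chi(\cO_\Sigma)$, so that $\ell w=2$.

Let $x$ be a singular point of $S$. Since $X$ has isolated singularities,
Bertini's theorem gives $x\in\Bs|H|$. So the exceptional curves over $x$ are
fixed in $|D|$. Note that $h^0(D)=w+H^3/2$.

\medskip\noindent
\textsc{Claim.} \emph{$H^3=2$, the set $\Bs|H'|$ is finite, and $|wH'|$ is free.}
\medskip

Suppose that $\ell=1$ and $w=2$. Then $h^0(D)\geq3$, so $|D|=|mG|+\Gamma$ as in
Lemma \ref{surface}, and $\Gamma$ is the exceptional curve over $x$. From
$0=D\Gamma=m-2$ we get $H^3=2$, and $\Bs|H|=\{x\}$. The divisor
$2D-\Gamma\sim4G+\Gamma$ is nef and big, so $h^0(2D-\Gamma)=5<6=h^0(2D)$. Hence
$x$ is not a base point of $|2H|$, and $|2H|$ is free.

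Suppose that $\ell=2$ and $w=1$. Then Lemma \ref{surface} forces $h^0(D)\leq2$,
so $H^3=2$, $D'^2=4$ and $h^0(D')=4$. The covering involution of $\Sigma'$ has no
fixed points and preserves $\Bs|D'|$. By Lemma \ref{surface} a nonzero fixed part
of $|D'|$ would be a $\PP^1$, which has no such involution. So if $|D'|$ is not
free, it has at least two base points, all isolated. Consider then the map
$\Sigma'\dashrightarrow\PP^3$ that it defines. If the image is a curve, then
$D'\equiv mG$ for a divisor $G$ and some $m\geq3$, contradicting $D'^2=4$. If the
image is a surface, its degree times the degree of the map is at most $4-2$. Then
the K3 surface $\Sigma'$ is birational to a quadric, which is absurd. This proves
the claim.

\medskip
Let $R=\bigoplus_{t\geq0}H^0(X',tH')$. By the claim, three general elements of
$R_1$ and one of $R_w$ have no common zero. By Proposition \ref{ring}, the
quotient $\bar R$ by these four elements has length $wH'^3=4$ and top degree
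$w+2$. Since $\dim R_1=1+h^0(D')=3+\ell$, we have $\dim\bar R_1=1$ in both cases.
By the perfect pairing, $\bar R$ has a basis $1,u,v,uv$ with $\deg u=1$ and
$\deg v=w+1$. Comparing degrees, we find
\[ \bar R=\CC[u,v]/(u^2-\lambda v,\ v^2), \]
where $\lambda\in\CC$, and $\lambda=0$ if $w=2$. As we have divided by a regular
sequence, generators and relations lift to $R$. So $X'$ is a complete
intersection of type $(2,2w+2)$ in $\PP(1,1,1,1,w,w+1)$.
\end{proof}

Only the smooth case is left. It needs nothing beyond Theorem \ref{threshold}.

\begin{Theorem}\label{smooth}
If $X$ is a smooth Mukai variety, the general member of $|H|$ is smooth.
\end{Theorem}

\begin{proof}
Suppose not. By Bertini's theorem, some irreducible component of
\[ \{(x,S)\in\Bs|H|\times|H|:\ S\text{ is singular at }x\} \]
dominates $|H|$. Let $W$ be its image in $X$, and put $d=\dim W$. At a general
point $x\in W$, let $\rho$ be the dimension of the span of the differentials of
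the sections of $H$. The members singular at $x$ have codimension $\rho$ in
$|H|$, so $\rho\leq d$.

Choose local coordinates at $x$ such that $W=\{z_1=\dots=z_{n-d}=0\}$ and
$z_1,\dots,z_\rho$ are equations of members of $|H|$. As $x$ is general, the
equation of every member lies in $(z_1,\dots,z_\rho)+I_W^2$. Consider the
monomial valuation along $W$ with weight $2$ on $z_1,\dots,z_\rho$ and weight $1$
on $z_{\rho+1},\dots,z_{n-d}$. It is a positive multiple of the order along a
divisor over $X$. Its log discrepancy is the sum of the weights,
$n-d+\rho\leq n$, and its value on every member of $|H|$ is at least $2$. Theorem
\ref{threshold} gives $n\geq2(n-1)$, which is false for $n\geq3$.
\end{proof}

In particular the Gorenstein $3$-fold in Theorem \ref{three} is singular. Since a
surface is terminal exactly when it is smooth, Theorems \ref{sing}, \ref{three}
and \ref{smooth} together prove Theorem \ref{main}.

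\end{document}
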